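# The reflection points of SR⁻: a classification in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lücke proved that the least cardinal satisfying the structural reflection principle SR⁻ for Σ₂-definable classes is the least weakly shrewd cardinal. We remove the word "least": for every n ≥ 2 we characterize, in ZFC, all cardinals satisfying SR⁻ for Σₙ-definable classes. For strong limit cardinals we show that the known dichotomy for Σₙ-correct cardinals acquires a third case, whose occurrence is equiconsistent with a Vopěnka cardinal. We also show, from the optimal hypothesis, that reflection points below the continuum are consistent with Martin's Axiom. Starting from a Vopěnka cardinal, such points can even be singular.

## 1. Introduction

We work in ZFC and fix a natural number $n\ge2$. Structures have countable languages, coded by subsets of $\omega$. We write $C^{(m)}$ for the class of $\theta$ with $V_\theta\prec_{\Sigma_m}V$. By convention, "$C^{(0)}$-extendible" means supercompact.

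For a class $\mathcal C$ of structures of the same type, the principle $\mathrm{SR}^-_{\mathcal C}(\kappa)$ of Bagaria and Väänänen [BV] says that for every $B\in\mathcal C$ of cardinality $\kappa$, some member of $\mathcal C$ of smaller cardinality embeds elementarily into $B$. We write:

- $R_n(\kappa,z)$ if $\mathrm{SR}^-_{\mathcal C}(\kappa)$ holds for every $\mathcal C$ that is $\Sigma_n$-definable from $z$;
- $R_n(\kappa)$ if $R_n(\kappa,z)$ holds for all $z\in H(\kappa)$.

Let $\mathcal W$ be the $\Sigma_2$-definable class of structures $(X,\in,\kappa)$ such that $X\prec H(\theta)$ for some cardinal $\theta>\kappa$, $|X|=\kappa$, and $\kappa+1\subseteq X$.

A cardinal $\kappa$ is *$C^{(n-1)}$-weakly shrewd* [L2] if the following holds. Whenever $\kappa<\theta\in C^{(n-1)}$, $A\subseteq\kappa$ and $H(\theta)\models\psi(A,\kappa)$, there are $\bar\theta\in C^{(n-1)}$ and a cardinal $\bar\kappa<\min(\kappa,\bar\theta)$ with $H(\bar\theta)\models\psi(A\cap\bar\kappa,\bar\kappa)$. For $n=2$ this is weak shrewdness. All such cardinals are weakly Mahlo.

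### Previous results

To my knowledge, the best previous results are the following.

1. Lücke [L1, Theorem 1.7] proved that the least weakly shrewd cardinal is both the least $\kappa$ with $\mathrm{SR}^-_{\mathcal W}(\kappa)$ and the least $\kappa$ with $R_2(\kappa)$. If $0^\#$ does not exist, the three properties are equivalent for every $\kappa$ [L1, §4].

2. Bagaria and Lücke [BL, Theorems 1.10 and 1.13] treated the cardinals $\kappa\in C^{(n)}$. For these, $R_n(\kappa)$ holds if and only if $\kappa$ is $C^{(n-1)}$-strongly unfoldable or a limit of $C^{(n-2)}$-extendible cardinals.

3. Starting from a subtle cardinal, Lücke [L1, Theorems 1.9 and 1.11] obtained reflection points below $2^{\aleph_0}$. His model is a Cohen extension, in which $\mathfrak b=\aleph_1$. He showed in [L2] that a subtle cardinal is the correct hypothesis.

### New results

**Definition 1.1.** A *$\kappa$-embedding* is an elementary embedding $j:X\to V_\theta$ such that

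- $\theta\in C^{(n-1)}$, and $X\prec V_{\bar\theta}$ for some $\bar\theta\in C^{(n-1)}$;
- there is a cardinal $\bar\kappa<\kappa$ with $\bar\kappa+1\subseteq X$ and $j(\bar\kappa)=\kappa$.

We call $\bar\kappa$ the *size* of $j$ and $j(\operatorname{crit}j)$ its *target*.

A cardinal $\nu\le\kappa$ is *weakly $(n,\kappa)$-shrewd* if, whenever $\kappa<\theta\in C^{(n-1)}$ and $y\in V_\theta$, there is a $\kappa$-embedding into $V_\theta$ with target $\nu$, size less than $\nu$, and $y$ in its range.

For $\nu=\kappa$ this is $C^{(n-1)}$-weak shrewdness, by [L2, Lemma 3.3]. In general it is a variant of the reflecting cardinals of Miyamoto [Mi] and Goodman [G], without the requirement $\bar\theta<\nu$.

**Theorem A.** For every infinite cardinal $\kappa$ and every $z\in H(\kappa)$, the following are equivalent.

1. $R_n(\kappa,z)$.
2. There is a weakly $(n,\kappa)$-shrewd $\nu\le\kappa$ with $z\in H(\nu)$.
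3. There is a $C^{(n-1)}$-weakly shrewd $\nu\le\kappa$ with $z\in H(\nu)$ and the following property. If $\mathcal C$ is $\Sigma_n$-definable with parameters in $H(\nu)$ and $B\in\mathcal C$ has cardinality at most $\kappa$, then some member of $\mathcal C$ of cardinality less than $\nu$ embeds elementarily into $B$.

For $n=2$ and $z=\emptyset$, these are also equivalent to $\mathrm{SR}^-_{\mathcal W}(\kappa)$.

Consequently, **$R_n(\kappa)$ holds if and only if $\kappa$ is $C^{(n-1)}$-weakly shrewd or a limit of weakly $(n,\kappa)$-shrewd cardinals.**

The theorem needs no minimality, correctness or anti-large-cardinal assumption. Taking $\kappa$ least gives Lücke's theorem.

For strong limit cardinals we can say more. Let $\varepsilon>\omega$ be a limit ordinal and $A\subseteq V_\varepsilon$. Call $\xi<\varepsilon$ *$A$-extendible below $\varepsilon$* if for every $\lambda\in(\xi,\varepsilon)$ there are $\eta<\varepsilon$ and an elementary
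$$i:(V_\lambda,\in,A\cap V_\lambda)\to(V_\eta,\in,A\cap V_\eta)$$
with critical point $\xi$ and $i(\xi)>\lambda$. An inaccessible $\varepsilon$ is a Vopěnka cardinal if and only if such $\xi$ are unbounded in $\varepsilon$ for every $A$; see [H, §2].

Call $\varepsilon$ *constructibly Vopěnka* if:

- **(V1)** every function $f:V_\alpha\to\varepsilon$ in $L(V_\varepsilon)$ with $\alpha<\varepsilon$ is bounded;
- **(V2)** for every $A\subseteq V_\varepsilon$ in $L(V_\varepsilon)$, unboundedly many $\xi<\varepsilon$ are $A$-extendible below $\varepsilon$.

Such an $\varepsilon$ is a Vopěnka cardinal in a generic extension of $L(V_\varepsilon)$ that satisfies ZFC (Proposition 4.2).

**Theorem B.** A strong limit cardinal $\kappa$ satisfies $R_n(\kappa)$ if and only if at least one of the following holds.

- **(a)** $\kappa$ is $C^{(n-1)}$-weakly shrewd.
- **(b)** $\kappa$ is a limit of $C^{(n-2)}$-extendible cardinals.
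- **(c)** There is a constructibly Vopěnka $\varepsilon>\kappa$ such that $\kappa$ is a limit of cardinals $\nu$ that are weakly $(n,\lambda)$-shrewd for exactly the cardinals $\lambda\in[\nu,\varepsilon)$.

Moreover:

1. The existence of a strong limit $\kappa$ satisfying $R_n(\kappa)$ but not (a) is equiconsistent with the existence of infinitely many $C^{(n-2)}$-extendible cardinals. For $n=2$ these are supercompact cardinals.
2. The existence of a strong limit $\kappa$ satisfying $R_n(\kappa)$ but neither (a) nor (b) is equiconsistent with the existence of a Vopěnka cardinal.

Thus the natural conjecture "weakly shrewd or a limit of supercompacts" can fail, and we know the exact strength of its failure at strong limit cardinals.

**Theorem C.** For every inaccessible $\delta$ there is a forcing, independent of $n$, that preserves cardinals up to $\delta$, forces $\mathrm{MA}+2^{\aleph_0}=\delta$, and has the following properties.

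1. If $\delta$ is subtle, then in the extension stationarily many $\kappa<2^{\aleph_0}$ are $C^{(n-1)}$-weakly shrewd.
2. If $\delta$ is Vopěnka, then in the extension $R_n(\kappa)$ holds for a club of $\kappa<2^{\aleph_0}$. In particular it holds for some singular $\kappa<2^{\aleph_0}$.

The theory $\mathrm{ZFC}+\mathrm{MA}+\dot\kappa<2^{\aleph_0}+\{R_m(\dot\kappa):2\le m<\omega\}$ is equiconsistent with the existence of a subtle cardinal.

In particular, weakly shrewd cardinals can lie below $\mathfrak p$, and hence below $\mathfrak b$.

## 2. Embeddings

We use the following standard facts. The class $C^{(n-1)}$ is $\Pi_{n-1}$-definable. For $\theta\in C^{(n-1)}$ we have $V_\theta=H(\theta)$, membership in $C^{(n-1)}$ is absolute for $V_\theta$, and $\Sigma_n$ statements true in $V_\theta$ are true. For any formula $\psi$, the statement "$V_\theta\models\psi(a)$ for some $\theta\in C^{(n-1)}$" is $\Sigma_n$.

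Let $j:X\to V_\theta$ be a $\kappa$-embedding with critical point $\mu$. For $y\in\operatorname{ran}j$ write $\bar y=j^{-1}(y)$. We have $j(\alpha)\ge\alpha$ for $\alpha\le\bar\kappa$. Since $X$ need not be transitive, we never assume this for larger $\alpha$.

The usual elementarity arguments give the following.

**(E1)** The ordinal $\mu$ is a regular uncountable cardinal, and $\bar y=y$ for all $y\in\operatorname{ran}j\cap H(j(\mu))$. If $a\in X$ and $|a|\le\bar\kappa$, then $a\subseteq X$. Hence $j$ elementarily embeds each structure $B\in X$ of cardinality at most $\bar\kappa$ into $j(B)$.

**(E2)** If $\theta\in C^{(n)}$, $\varphi$ is $\Sigma_n$, $y\in\operatorname{ran}j$ and $\varphi(y)$ holds, then $\varphi(\bar y)$ holds.

We may always shrink $X$ to cardinality $\bar\kappa$, keeping the size, the target and one prescribed element of the range.

The next lemma is Woodin's proof of the Kunen inconsistency (see [K, §23]). It applies here because it does not require $X$ to include any power set.

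**Lemma 2.1.** No ordinal in $X\cap[\mu,\kappa]$ is fixed by $j$.

*Proof.* Ordinals in $[\bar\kappa,\kappa]$ are not fixed, since $j(\bar\kappa)=\kappa>\bar\kappa$. Suppose $\lambda\in[\mu,\bar\kappa)$ is fixed. Then $\rho=\lambda^+\le\bar\kappa$ is fixed, and $\rho\subseteq X$.

Choose in $X$ a partition $\vec S=\langle S_\xi:\xi<\mu\rangle$ of $\{\gamma<\rho:\operatorname{cf}\gamma=\omega\}$ into stationary sets. Then $j(\vec S)=\langle S'_\xi:\xi<j(\mu)\rangle$ is also such a partition. Pick $\gamma\in S'_\mu$ with $j[\gamma]\subseteq\gamma$. Since $X$ contains a cofinal $\omega$-sequence in $\gamma$, we have $j(\gamma)=\sup j[\gamma]=\gamma$.

Take $\xi<\mu$ with $\gamma\in S_\xi$. Then $\gamma\in j(S_\xi)=S'_\xi$, a contradiction. ∎

**(E3)** Suppose $\lambda,\eta\in\operatorname{ran}j$, where $\lambda$ is a cardinal in $[j(\mu),\kappa]$ and $\lambda<\eta\in C^{(n-1)}$. Then $j\restriction(X\cap V_{\bar\eta})$ is a $\lambda$-embedding into $V_\eta$. It has the same target as $j$, and its size is $\bar\lambda\le\bar\kappa$.

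Indeed, $\bar\eta\in C^{(n-1)}$ and $X\cap V_{\bar\eta}\prec V_{\bar\eta}$ by elementarity, and $\bar\lambda<\lambda$ by Lemma 2.1.

Applying (E3) to embeddings with $(\lambda,\eta,y)$ in their range gives:

**Lemma 2.2.** A weakly $(n,\kappa)$-shrewd $\nu$ is weakly $(n,\lambda)$-shrewd for every cardinal $\lambda\in[\nu,\kappa]$. In particular, it is $C^{(n-1)}$-weakly shrewd. ∎

## 3. Proof of Theorem A

**(1) ⇒ (2).** We first show:

> (†) Whenever $\kappa<\theta\in C^{(n-1)}$ and $y\in V_\theta$, there is a $\kappa$-embedding $j$ into $V_\theta$ with $y\in\operatorname{ran}j$ and $z\in H(\operatorname{crit}j)$.

Consider the class of structures $(X,\in,\lambda,x,z)$ such that $X\prec V_\eta$ for some $\eta\in C^{(n-1)}$, $\lambda$ is an infinite cardinal, and $(\lambda+1)\cup\{x,z\}\subseteq X$. This class is $\Sigma_n$-definable from $z$.

Apply (1) to a member $(Y,\in,\kappa,y,z)$ with $Y\prec V_\theta$ and $|Y|=\kappa$. This gives a $\kappa$-embedding $j$ with $y\in\operatorname{ran}j$ and $j(z)=z$. The cardinal $|\operatorname{tc}(\{z\})|<\kappa$ is fixed by $j$, so it is below $\operatorname{crit}j$ by Lemma 2.1. This proves (†).

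Now suppose (2) fails. For each infinite cardinal $\nu\le\kappa$ with $z\in H(\nu)$, choose $\theta_\nu$ and $y_\nu$ witnessing that $\nu$ is not weakly $(n,\kappa)$-shrewd. Call a $\kappa$-embedding *$\nu$-good* if it maps into $V_{\theta_\nu}$, has target $\nu$, and has $y_\nu$ in its range. Every $\nu$-good embedding has size at least $\nu$. Let $\rho_\nu$ be the least size of a $\nu$-good embedding, or $0$ if there is none.

Use (†), with a large $\theta\in C^{(n)}$, to get $j:X\to V_\theta$ whose range contains the function $\nu\mapsto(\theta_\nu,y_\nu,\rho_\nu)$. Put $\mu=\operatorname{crit}j$ and $\nu=j(\mu)$. Then $z\in H(\nu)$, and $\eta=\theta_\nu$, $y=y_\nu$ and $\rho=\rho_\nu$ all lie in $\operatorname{ran}j$.

By (E3), $j$ restricts to a $\nu$-good embedding. Hence $\nu\le\rho\le\bar\kappa<\kappa$. It follows that $\mu\le\bar\rho<\bar\kappa$, and Lemma 2.1 gives
$$\bar\rho<\rho.$$

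There is a $\nu$-good embedding of size $\rho$ whose domain has cardinality $\rho$. This is a $\Sigma_n$ statement about $\kappa,\nu,\eta,y,\rho$, so it has witnesses in $V_\theta$. By elementarity and the correctness of $V_{\bar\theta}$, the model $X$ contains a $\bar\kappa$-embedding $k:Y\to V_{\bar\eta}$ of size $\bar\rho=|Y|$, with target $\mu$ and $\bar y\in\operatorname{ran}k$.

By (E1), $\operatorname{ran}k\subseteq X$. So $j\circ k:Y\to V_\eta$ is defined and elementary. It sends $\bar\rho$ to $\kappa$ and has $y$ in its range. It fixes all ordinals below $\operatorname{crit}k<\mu$ and sends $\operatorname{crit}k$ to $\nu$. Thus it is $\nu$-good of size $\bar\rho<\rho$, a contradiction.

**(2) ⇒ (3).** By Lemma 2.2, $\nu$ is $C^{(n-1)}$-weakly shrewd. Let $\mathcal C$ be $\Sigma_n$-definable from $p\in H(\nu)$, and let $B\in\mathcal C$ have cardinality at most $\kappa$. Take a $\kappa$-embedding into some $V_\theta$ with $\theta\in C^{(n)}$, having target $\nu$, size less than $\nu$, and $(B,p)$ in its range. By (E1) and (E2), $\bar p=p$, $\bar B\in\mathcal C$, and $\bar B$ embeds elementarily into $B$. Finally, $|\bar B|\le\bar\kappa<\nu$.

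**(3) ⇒ (1)** is immediate.

**The class $\mathcal W$.** Clearly $R_2(\kappa,\emptyset)$ implies $\mathrm{SR}^-_{\mathcal W}(\kappa)$. Conversely, assume $\mathrm{SR}^-_{\mathcal W}(\kappa)$, and suppose $\mathrm{SR}^-_{\mathcal C}(\kappa)$ fails for a parameter-free $\Sigma_2$ class $\mathcal C$. Take $\theta\in C^{(2)}$ above $\kappa$ such that $V_\theta$ contains a counterexample. Being a counterexample is absolute for $V_\theta$.

Reflection for $\mathcal W$ gives an elementary $j:X\to V_\theta$ with $\bar\kappa+1\subseteq X\prec H(\bar\theta)$ and $j(\bar\kappa)=\kappa>\bar\kappa$. By elementarity, some counterexample $B$ lies in $\operatorname{ran}j$. Since $\Sigma_2$ statements are upward absolute from $H(\bar\theta)$, we have $\bar B\in\mathcal C$. But $\bar B$ has cardinality $\bar\kappa$ and $j$ embeds it into $B$, a contradiction.

The last assertion of the theorem follows by letting $z$ range over $H(\kappa)$. ∎

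**Corollary 3.1.** If $\nu$ is weakly $(n,\kappa)$-shrewd, then $\square_\lambda$ fails for every cardinal $\lambda\in[\nu,\kappa)$. If $R_n(\kappa)$ holds and $\kappa$ is not $C^{(n-1)}$-weakly shrewd, then there is an inner model with a Woodin cardinal.

*Proof.* We use the standard argument against square from subcompactness. Suppose $\vec C$ is a $\square_\lambda$-sequence. Take a $\lambda^+$-embedding $j$ with $\lambda$ in its range and $j(\vec D)=\vec C$. Its size is $\rho=\bar\lambda^+$.

The set $j[\rho]$ is $\omega$-closed and unbounded in $\gamma=\sup j[\rho]<\lambda^+$, and $\gamma$ has uncountable cofinality. So
$$E=\{\xi<\rho: j(\xi)\text{ is a limit point of }C_\gamma\}$$
is unbounded in $\rho$. By coherence, $\operatorname{otp}(C_{j(\xi)})$ is strictly increasing on $E$. Hence so is $\operatorname{otp}(D_\xi)$. This injects a set of cardinality $\bar\lambda^+$ into $\bar\lambda+1$, which is impossible.

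Under the second hypothesis, $\kappa$ is a limit of weakly $(n,\kappa)$-shrewd cardinals. These are weakly Mahlo, so $\square_\lambda$ fails at some singular $\lambda$. But if there is no inner model with a Woodin cardinal, then the core model computes successors of singular cardinals correctly [JS] and satisfies $\square_\lambda$ [SZ], so $\square_\lambda$ holds in $V$. ∎

## 4. Proof of Theorem B

We use two published results.

- A cardinal $\nu$ is $C^{(n-2)}$-extendible if and only if, whenever $\nu<\lambda\in C^{(n-1)}$ and $a\in V_\lambda$, there are $\bar\lambda\in C^{(n-1)}\cap\nu$ and an elementary $j:V_{\bar\lambda}\to V_\lambda$ with $j(\operatorname{crit}j)=\nu$ and $a\in\operatorname{ran}j$. For $n=2$ this is Magidor's theorem. See [BP, Theorems 2.1 and 2.4].
- Limits of $C^{(n-2)}$-extendible cardinals satisfy $R_n$, and Vopěnka's Principle implies that there is a proper class of $C^{(n-2)}$-extendible cardinals [B, §4].

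**Lemma 4.1.** If a nonempty class $S$ of ordinals is $\Sigma_n$-definable from $t$, then $\{\min S\}$ is $\Sigma_n$-definable from $t$ and a natural number.

*Proof.* For $\theta\in C^{(n-1)}$ with $t\in V_\theta$, the sets $S^{V_\theta}$ increase with $\theta$ and have union $S$. Their minima $m_\theta$, once defined, are non-increasing. So they take only finitely many values, say $k$. Then $\min S$ is the unique $\alpha$ for which there are $\theta_1<\dots<\theta_k$ in $C^{(n-1)}$ with $m_{\theta_1}>\dots>m_{\theta_k}=\alpha$. This condition is $\Sigma_n$. ∎

### The trichotomy

Each of (a), (b) and (c) implies $R_n(\kappa)$, by Theorem A and [B].

Conversely, let $\kappa$ be a strong limit cardinal satisfying $R_n(\kappa)$ but not (a). By Theorem A, the set $S$ of weakly $(n,\kappa)$-shrewd cardinals below $\kappa$ is unbounded in $\kappa$. For $\nu\in S$, let $h(\nu)$ be the least cardinal $\lambda\ge\nu$ such that $\nu$ is not weakly $(n,\lambda)$-shrewd. Put $h(\nu)=\infty$ if there is none. By Lemma 2.2, $h(\nu)>\kappa$.

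**Claim 1.** Every $\nu\in S$ is inaccessible.

*Proof.* It is regular and uncountable by (E1). Given $\alpha<\nu$, take a $\kappa$-embedding $j$ with target $\nu$ and $\alpha\in\operatorname{ran}j$. Then $j$ fixes $\alpha$, and hence fixes $2^{|\alpha|}<\kappa$. By Lemma 2.1, $2^{|\alpha|}<\operatorname{crit}j<\nu$. ∎

**Claim 2.** If $h(\nu)=\infty$, then $\nu$ is $C^{(n-2)}$-extendible.

*Proof.* Let $\nu<\lambda\in C^{(n-1)}$ and $a\in V_\lambda$. Take a $\lambda$-embedding $j:X\to V_\theta$ with target $\nu$, size $\bar\lambda<\nu$, and $a\in\operatorname{ran}j$. Then $\bar\lambda\in C^{(n-1)}$, so $|V_{\bar\lambda}|=\bar\lambda$ and $V_{\bar\lambda}\subseteq X$. Thus $j\restriction V_{\bar\lambda}$ is as required in [BP]. ∎

**Claim 3.** Let $\nu_0<\nu_1$ be in $S$, with $h(\nu_0)<\infty$. For every cardinal $\lambda\in[\nu_1,h(\nu_1))$ and every set $y$, there is a $\lambda$-embedding $j$ with target $\nu_1$ and size less than $\nu_1$ such that $y\in\operatorname{ran}j$ and $j(h(\nu_0))=h(\nu_0)$.

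*Proof.* Let $t$ be the set of pairs $(M,\rho)\in H(\nu_0)$ such that $\rho$ is an infinite cardinal and $M$ is the transitive collapse of some $Y$ with $\rho+1\subseteq Y\prec V_\eta$ and $\eta\in C^{(n-1)}$. By Claim 1, $t\in H(\nu_1)$.

For a cardinal $\lambda'\ge\nu_0$, the cardinal $\nu_0$ fails to be weakly $(n,\lambda')$-shrewd if and only if there are $\theta\in C^{(n-1)}$ above $\lambda'$ and $x\in V_\theta$ with the following property:

> For no $(M,\rho)\in t$ is there an elementary $i:M\to V_\theta$ with $i(\rho)=\lambda'$, $i(\operatorname{crit}i)=\nu_0$ and $x\in\operatorname{ran}i$.

The displayed property can be checked in any larger $V_{\theta'}$ with $\theta'\in C^{(n-1)}$. So the class of these $\lambda'$ is $\Sigma_n$-definable from $t$ and $\nu_0$. By Lemma 4.1, $\{h(\nu_0)\}$ is $\Sigma_n$-definable from some $p\in H(\nu_1)$.

Now take a $\lambda$-embedding into a large $V_\theta$ with $\theta\in C^{(n)}$, having target $\nu_1$, size less than $\nu_1$, and $(p,h(\nu_0),y)$ in its range. By (E1) and (E2), it fixes $h(\nu_0)$. ∎

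A $\lambda$-embedding never fixes $\lambda$. So Claim 3 implies $h(\nu_1)\le h(\nu_0)$ whenever $\nu_0<\nu_1$ are in $S$. Hence $h$ is eventually constant on $S$. If its eventual value is $\infty$, then (b) holds by Claim 2.

Suppose instead that the eventual value is a cardinal $\varepsilon>\kappa$. To obtain (c), it remains to show that $\varepsilon$ is constructibly Vopěnka. Choose $\nu_0<\nu$ in $S$ with $h(\nu_0)=h(\nu)=\varepsilon$. Claim 3 gives:

> (∗) For every cardinal $\lambda\in[\nu,\varepsilon)$ and every $y$, there is a $\lambda$-embedding $j$ with target $\nu$ and size less than $\nu$ such that $y\in\operatorname{ran}j$ and $j(\varepsilon)=\varepsilon$.

Say that a set $a$ is *determined by $p\in V_\varepsilon$* if one formula defines $a$ from $\varepsilon$ and $p$ in every $V_\eta$ with $\varepsilon<\eta\in C^{(1)}$. An embedding from (∗) that fixes $p$ has every such $a$ in its domain and fixes it.

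**Claim 4.** If $\alpha<\varepsilon$ is determined by some $p\in V_\nu$, then $\alpha<\nu$.

*Proof.* Otherwise $\lambda=|\alpha|$ lies in $[\nu,\varepsilon)$ and is determined by $p$. Then (∗), with $y=p$, gives a $\lambda$-embedding that fixes $\lambda$. This is impossible. ∎

Let $\mathcal D$ be the family of sets
$$\{x\in V_\varepsilon: L_\gamma(V_\varepsilon)\models\psi(x,s,V_\varepsilon)\},$$
where $0<\gamma<|V_\varepsilon|^+$, $s$ is a finite sequence of ordinals of $L_\gamma(V_\varepsilon)$, and $\psi$ is a formula. Well-order $\mathcal D$ by least defining triples $(\gamma,s,\psi)$. The family and its well-order are determined by $\emptyset$.

By condensation, every subset of $V_\varepsilon$ in $L(V_\varepsilon)$ appears before stage $|V_\varepsilon|^+$. It is definable at such a stage from $V_\varepsilon$, ordinals and a member of $V_\varepsilon$. So it is a section $D_p=\{x:(p,x)\in D\}$ with $D\in\mathcal D$ and $p\in V_\varepsilon$.

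*Proof of (V1).* Suppose (V1) fails. Let $D\in\mathcal D$ be first such that some section $D_p$ is an unbounded function $V_\alpha\to\varepsilon$ with $\alpha<\varepsilon$. The least rank of such a $p$ is determined by $\emptyset$. By Claim 4 we may therefore take $p\in V_\nu$.

Then $\alpha$ is determined by $p$, so $\alpha<\nu$. For $x\in V_\alpha$, the value $D_p(x)$ is determined by $(p,x)\in V_\nu$, so it is below $\nu$. This contradicts unboundedness.

By (V1), $V_\varepsilon\models\mathrm{ZFC}$. In particular, $\varepsilon$ is a limit of $\beth$-fixed points.

*Proof of (V2).* If $\xi$ is $D$-extendible below $\varepsilon$ and $p\in V_\xi$, then $\xi$ is $D_p$-extendible below $\varepsilon$. So it suffices to treat $D\in\mathcal D$.

Suppose $D$ is the first member of $\mathcal D$ for which the $D$-extendible cardinals have supremum $\alpha<\varepsilon$. For $\xi\in(\alpha,\varepsilon)$, let $g(\xi)\in(\xi,\varepsilon)$ be the least ordinal witnessing that $\xi$ is not $D$-extendible. Then $D$, $\alpha$ and $g$ are determined by $\emptyset$. In particular, $\alpha<\nu$.

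Choose a $\beth$-fixed point $\lambda$ with $g(\nu)<\lambda<\varepsilon$. Let $j:X\to V_\theta$ be a $\lambda$-embedding from (∗), with critical point $\mu$. Since $j$ fixes $D$, $\alpha$ and $g$, we have
$$\alpha<\mu<g(\mu)<\bar\lambda<\nu.$$
As $\bar\lambda$ is a $\beth$-fixed point, $V_{g(\mu)}\subseteq X$. So $j$ restricts to an elementary embedding
$$(V_{g(\mu)},\in,D\cap V_{g(\mu)})\to(V_{g(\nu)},\in,D\cap V_{g(\nu)})$$
with critical point $\mu$ and $j(\mu)>g(\mu)$. This contradicts the definition of $g(\mu)$.

The trichotomy is proved.

### Consistency strength

The following proof adapts Hamkins's argument for conservativity of the Vopěnka principle over the Vopěnka scheme [H].

**Proposition 4.2.** If $\varepsilon$ is constructibly Vopěnka, then some generic extension of $N=L(V_\varepsilon)$ satisfies ZFC, has the same $V_\varepsilon$, and satisfies that $\varepsilon$ is a Vopěnka cardinal.

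*Proof.* Let $P$ consist of the functions in $V_\varepsilon$ whose domain is an ordinal, ordered by extension. By (V1), $(V_\varepsilon,\in,A)$ satisfies ZFC in the expanded language for every $A\subseteq V_\varepsilon$ in $N$.

Let $\langle D_\xi:\xi<\lambda\rangle\in N$ be a sequence of dense open sets, with $\lambda<\varepsilon$, and let $p\in P$. Reflection in such an expansion of $V_\varepsilon$ gives $\beta<\varepsilon$ of cofinality greater than $\lambda$ such that $p\in V_\beta$ and every $D_\xi\cap V_\beta$ is dense in $P\cap V_\beta$. Using a well-order of $V_\beta$, we can then extend $p$ into every $D_\xi$.

Hence $P$ adds no sequences of length less than $\varepsilon$ of elements of $N$. It therefore preserves $V_\varepsilon$ and the regularity of $\varepsilon$. It also adds a surjection from $\varepsilon$ onto $V_\varepsilon$. So the extension satisfies ZFC, and $\varepsilon$ is inaccessible there.

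Suppose $p_0$ forces that $\langle\dot M_\xi:\xi<\varepsilon\rangle$ is a sequence of distinct structures in $V_\varepsilon$ for a language $\mathcal L\in V_\varepsilon$. Here $\mathcal L$ may be uncountable. For $q\in P$ and $\xi<\varepsilon$, let $F(q,\xi)$ be the set of pairs $(p,M)$ of least rank such that $p\supseteq q$ and $p\Vdash\dot M_\xi=\check M$. Then $F\in N$.

Choose an $F$-extendible $\mu$ with $p_0,\mathcal L\in V_\mu$. It is inaccessible. If $q,\xi\in V_\mu$, then $F(q,\xi)\in V_\mu$. Indeed, an extendibility embedding on a sufficiently large $V_\lambda$ fixes $F(q,\xi)$ and moves every ordinal in $[\mu,\lambda)$.

So we can build a continuous increasing sequence $\vec q=\langle q_\xi:\xi\le\mu\rangle$ with $q_0=p_0$, where $q_{\xi+1}\in V_\mu$ is the first coordinate of a member of $F(q_\xi,\xi)$. Take an $F$-extendibility embedding $i$ with critical point $\mu$, defined on a limit level containing $\vec q$ and $F(q_\mu,\mu)$.

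By continuity, $i(\vec q)_\mu=q_\mu$. Hence $p=i(\vec q)_{\mu+1}$ satisfies $(p,M)\in F(q_\mu,\mu)$ for some $M$. In particular $(p,M)\in\operatorname{dom}i$, and
$$i(p)\supseteq i(q_\mu)\supseteq p\supseteq p_0 .$$
So $i(p)$ forces both $\dot M_\mu=M$ and $\dot M_{i(\mu)}=i(M)$. The map $i\restriction M\in V_\varepsilon$ is an elementary embedding between these structures. By density, $\varepsilon$ is Vopěnka in the extension. ∎

**Lemma 4.3.** If $\delta$ is a Vopěnka cardinal, then $R_n(\kappa)$ holds for a club of strong limit cardinals $\kappa<\delta$.

*Proof.* Let $T$ be the $\Sigma_n$ truth predicate of $V$, restricted to $V_\delta$. Let $\nu$ be $T$-extendible below $\delta$, and let $\mathcal C$ be $\Sigma_n$-definable from a parameter in $V_\nu$. We may assume $\mathcal C$ is closed under isomorphism.

Given $B\in\mathcal C\cap V_\delta$, take a $T$-extendibility embedding $i$ with critical point $\nu$, defined on a limit level containing $B$. Using $T$, its codomain sees that a member of $\mathcal C$ of cardinality less than $i(\nu)$, namely $B$, embeds elementarily into $i(B)$. By elementarity, a member of $\mathcal C$ of cardinality less than $\nu$ embeds elementarily into $B$.

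Hence every $\kappa<\delta$ that is a limit of such $\nu$ satisfies $R_n(\kappa)$. ∎

We can now prove the two equiconsistencies.

For (1), the supremum of an increasing $\omega$-sequence of $C^{(n-2)}$-extendible cardinals is a strong limit cardinal satisfying $R_n$. It is singular, so it fails (a). Conversely, if (a) fails then (b) or (c) holds. In case (c), Proposition 4.2 shows that $V_\varepsilon$ satisfies ZFC and Vopěnka's Principle. Either case gives a model with infinitely many $C^{(n-2)}$-extendible cardinals.

For (2), let $\delta$ be the least Vopěnka cardinal. No cardinal below $\delta$ is supercompact, because supercompact cardinals are $\Sigma_2$-correct and the existence of a Vopěnka cardinal is a $\Sigma_2$ statement. So a point of cofinality $\omega$ in the club of Lemma 4.3 satisfies neither (a) nor (b). The converse follows from the trichotomy and Proposition 4.2. ∎

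## 5. Proof of Theorem C

Lücke's argument uses automorphisms of Cohen forcing, which an iteration for MA need not have. We instead choose the iteration generically. The required homogeneity will come from the fact that, under $\mathrm{MA}_{\omega_1}$, products of ccc posets are ccc.

### The forcing

Fix an inaccessible $\delta$. In this section an *algebra* is a nontrivial ccc Boolean algebra of cardinality less than $\delta$. An embedding of algebras is *regular* if it preserves maximal antichains. A *base* is a complete algebra that forces $\mathrm{MA}_{\omega_1}$.

We use two results of Solovay and Tennenbaum [ST]. The union of a continuous chain of ccc Boolean algebras with regular inclusions is ccc. Also, every algebra embeds regularly into a base.

Let $\mathbb S$ consist of the continuous, not necessarily strict, chains $s=\langle B_\xi:\xi\le\gamma\rangle$ of algebras with regular inclusions, where $\gamma<\delta$ and the underlying sets are bounded subsets of $\delta$. Order $\mathbb S$ by end-extension, and write $B_s$ for the last algebra of $s$.

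The forcing $\mathbb S$ is ${<}\delta$-closed. Any regular embedding of $B_s$ into an algebra $R$ extends to an isomorphism $B_{s'}\cong R$ for some $s'\le s$.

A generic $H\subseteq\mathbb S$ gives a ccc Boolean algebra $B_H=\bigcup_{s\in H}B_s$. Let $G$ be $B_H$-generic over $V[H]$, and put $W=V[H][G]$. The pairs $(s,c)$ with $0\ne c\in B_s$ are dense in this two-step forcing. The forcing preserves cofinalities up to $\delta$ and stationary subsets of $\delta$.

For a function $\tau:I\to B$ and a filter $g$ on $B$, put $\tau^g=\{u\in I:\tau(u)\in g\}$. By the ccc, the regularity of $\delta$ and the closure of $\mathbb S$, we have:

> (N) If $I\in V$ has cardinality less than $\delta$, then every subset of $I$ in $W$ equals $\tau^G$ for some $\tau:I\to B_s$ in $V$, where $s\in H$ and $B_s$ is a base.

**Lemma 5.1.** $W\models\mathrm{MA}+2^{\aleph_0}=\delta$.

*Proof.* By (N), $2^{\aleph_0}\le\delta$ in $W$. Let $P\in W$ be a ccc poset on some $\lambda<\delta$, given with fewer than $\delta$ dense sets. By (N), these objects lie in $V[G\cap B_s]$ for some $s\in H$. Fix a $B_s$-name $\dot P$ for $P$.

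For $t\le s$, let $\dot P_t$ name $\dot P$ if this is a ccc poset on $\lambda$ in the $B_t$-extension, and the trivial poset otherwise. We can extend $t$ by a copy of the completion of $B_t*\dot P_t$. By density, one such extension lies in $H$.

Since $P$ is ccc in $W$, it is ccc in $V[G\cap B_t]$. So $W$ contains a $P$-generic filter over that model. Thus $\mathrm{MA}_\lambda$ holds for all $\lambda<\delta$, which also gives $2^{\aleph_0}\ge\delta$. ∎

**Lemma 5.2.** Let $\Phi$ be a formula. For every base $Q$, function $\tau:I\to Q$ and set $x$, all in $V$, there is $b=b_\Phi(Q,\tau,x)\in Q$ with the following property. For every generic $H*G$, every $s\in H$ and every regular embedding $e:Q\to B_s$ in $V$, the filter $g=e^{-1}[G]$ satisfies
$$W\models\Phi(\tau^g,x)\iff b\in g.$$
The map $b_\Phi$ is definable in $V$.

*Proof.* We start with two observations.

*Invariance.* Let $\sigma:B_s\to B_t$ be an isomorphism and let $\tau':I\to B_s$. If $(s,c)\Vdash\Phi(\tau'^{\,G},x)$, then $(t,\sigma(c))\Vdash\Phi((\sigma\tau')^G,x)$.

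To see this, extend $\sigma$ to a permutation of $\delta$ and transport later algebras along it. This identifies the cones below $s$ and $t$, and it induces an isomorphism of the corresponding generic unions.

*Amalgamation.* For a regular embedding $e:Q\to B$ with $B$ complete, put $\pi_e(c)=\bigwedge\{q:c\le e(q)\}$. Let $e_l:Q\to B_l$, for $l=0,1$, be regular embeddings into complete algebras, and suppose $\pi_{e_0}(c_0)\wedge\pi_{e_1}(c_1)\ne0$. Then there are an algebra $R$ and regular embeddings $f_l:B_l\to R$ such that
$$f_0e_0=f_1e_1\quad\text{and}\quad f_0(c_0)\wedge f_1(c_1)\ne0.$$

Take $R$ to be the completion of $Q*(B_0/\dot g\times B_1/\dot g)$, with the canonical embeddings. Both quotients are forced to be ccc. Their product is forced to be ccc because $Q$ forces $\mathrm{MA}_{\omega_1}$. So $R$ is an algebra. The condition $\pi_{e_0}(c_0)\wedge\pi_{e_1}(c_1)$ forces both $c_l$ to be nonzero in their quotients, which gives the last requirement.

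Now call $q\in Q$ *positive* if $q=\pi_e(c)$ for some condition $(s,c)$ with $B_s$ complete and some regular $e:Q\to B_s$ such that $(s,c)\Vdash\Phi((e\tau)^G,x)$. Define *negative* in the same way, using $\neg\Phi$.

A positive and a negative element are incompatible. Otherwise, let $(s_0,e_0,c_0)$ and $(s_1,e_1,c_1)$ be their witnesses. Amalgamate, and extend each $s_l$ by a copy of $R$. This gives $s'_l\le s_l$ and an isomorphism $\sigma:B_{s'_0}\to B_{s'_1}$ with $\sigma e_0=e_1$ and $\sigma(c_0)\wedge c_1\ne0$. By invariance, $(s'_1,\sigma(c_0)\wedge c_1)$ forces both $\Phi((e_1\tau)^G,x)$ and its negation.

Let $b$ be the join of the positive elements. Given $H$, $G$, $s$ and $e$, some $(s',c)$ in the generic, with $s'\le s$ and $B_{s'}$ complete, decides $\Phi((e\tau)^G,x)$. We have $\pi_e(c)\in g$. This element lies below $b$ if the decision is positive, and is incompatible with $b$ otherwise. ∎

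Any nonzero element of a base belongs to such a filter $g$ for some generic $H*G$: start the chain with a copy of that base.

**Lemma 5.3.** Let $B$ be a base, $\alpha<\delta$ inaccessible, and $\tau:\alpha\to B$. Then some regular subalgebra $Q$ of $B$ is a base, has cardinality at most $\alpha$, and includes $\operatorname{ran}\tau$.

*Proof.* For a large regular $\chi$, take $M\prec H(\chi)$ of cardinality $\alpha$, closed under $\omega_1$-sequences, with $\alpha\cup\{B,\tau\}\subseteq M$. Put $Q=B\cap M$. It is closed under countable joins, so by the ccc it is a complete subalgebra of $B$.

The axiom $\mathrm{MA}_{\omega_1}$ is equivalent to the following statement. Every poset on a subset of $\omega_1$, given with $\omega_1$ dense sets, has a *solution*: an uncountable antichain or a filter meeting those sets.

A $Q$-name for an instance is coded by a function $\omega_1\to Q$, so it belongs to $M$. By elementarity, $M$ contains a function $\omega_1\to B$ naming a solution. Its range lies in $Q$. Being a solution is absolute between the two ccc extensions. So $Q$ forces $\mathrm{MA}_{\omega_1}$. ∎

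### Part (1)

Let $\delta$ be subtle. Then for every club in $\delta$ and every sequence of sets $E_\alpha\subseteq\alpha$, there are inaccessible $\alpha<\beta$ in the club with $E_\alpha=E_\beta\cap\alpha$. This standard strengthening of the definition is contained in the proof of [L1, Lemma 3.12].

Using the $\Sigma_n$ truth predicate, let $\Psi(A,(\alpha,\varphi))$ say:

> $A\subseteq\alpha$, $\varphi$ is a $\Sigma_n$ formula, $\varphi(A,\alpha)$ holds, and $\varphi(A\cap\beta,\beta)$ fails for every cardinal $\beta<\alpha$.

In $V$, call an inaccessible $\alpha<\delta$ *bad* if some condition forces $\exists A\,\exists\varphi\,\Psi(A,(\alpha,\varphi))$.

An inaccessible $\alpha$ that is not bad is $C^{(n-1)}$-weakly shrewd in $W$. To see this, consider the $\Sigma_n$ formulas "there is $\theta\in C^{(n-1)}$ above $\alpha$ with $H(\theta)\models\psi(A,\alpha)$". So it suffices to show that the non-bad inaccessibles are stationary in $V$.

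Suppose instead that all inaccessibles in some club are bad. For each such $\alpha$, statement (N) and Lemmas 5.2 and 5.3 give a base $Q_\alpha$, a function $\tau_\alpha:\alpha\to Q_\alpha$ and a formula $\varphi_\alpha$ with
$$b_\alpha=b_\Psi(Q_\alpha,\tau_\alpha,(\alpha,\varphi_\alpha))\ne0.$$
We may take the underlying set of $Q_\alpha$ to be a subset of $\alpha$. Choose $a_\alpha:\alpha\times\omega\to Q_\alpha$ whose rows enumerate exactly the maximal antichains of $Q_\alpha$, allowing repetitions.

Use Gödel pairing to code $Q_\alpha$ with its operations, $\tau_\alpha$, $a_\alpha$, $\{b_\alpha\}$ and $\{\varphi_\alpha\}$ by a subset of $\alpha$. Subtlety gives bad $\alpha<\beta$ such that $Q_\alpha$ is a subalgebra of $Q_\beta$ and
$$\tau_\alpha\subseteq\tau_\beta,\qquad a_\alpha\subseteq a_\beta,\qquad b_\alpha=b_\beta,\qquad\varphi_\alpha=\varphi_\beta=:\varphi.$$
Since $a_\alpha\subseteq a_\beta$, the inclusion of $Q_\alpha$ in $Q_\beta$ is regular.

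Take an extension $W$ with an induced filter $g\subseteq Q_\beta$ containing $b_\beta$. Put $A=\tau_\beta^g$, so that $A\cap\alpha=\tau_\alpha^{g\cap Q_\alpha}$. Apply Lemma 5.2 to both bases. In the same model $W$ we obtain both $\Psi(A,(\beta,\varphi))$ and $\Psi(A\cap\alpha,(\alpha,\varphi))$. The second asserts $\varphi(A\cap\alpha,\alpha)$ and the first denies it, a contradiction.

### Part (2)

Let $\delta$ be Vopěnka. Let $I(\gamma,\lambda)$ be the disjoint union of $\gamma$ and $\omega\times\lambda^{<\omega}$. Let $\Theta(A,(\gamma,\lambda,\varphi,\nu))$ say:

> $A\subseteq I(\gamma,\lambda)$ consists of a set $z\subseteq\gamma$ and the elementary diagram of a structure $M$ with universe $\lambda$. The formula $\varphi$ is $\Sigma_n$ and $\varphi(M,z)$ holds. No $M'$ of cardinality less than $\nu$ with $\varphi(M',z)$ embeds elementarily into $M$.

In $V$, let $T\subseteq V_\delta$ be the graph of $b_\Theta$ restricted to $V_\delta$. Let $\nu$ be $T$-extendible below $\delta$. We claim that $\Theta(A,(\gamma,\lambda,\varphi,\nu))$ never holds in any extension $W$ when $\gamma<\nu$ and $\lambda<\delta$.

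Otherwise, (N) gives a base $Q\in V_\delta$ and $\tau:I(\gamma,\lambda)\to Q$ such that
$$b=b_\Theta(Q,\tau,(\gamma,\lambda,\varphi,\nu))\ne0.$$
Take a $T$-extendibility embedding $i$ with critical point $\nu$, defined on a limit level containing these objects. Then $i(\nu)>\lambda$, the algebra $i(Q)$ is a base, and
$$i(b)=b_\Theta\big(i(Q),i(\tau),(\gamma,i(\lambda),\varphi,i(\nu))\big)\ne0.$$
The map $i\restriction Q:Q\to i(Q)$ is regular, since antichains of $Q$ are countable.

Take an extension $W$ with an induced filter $g^*\subseteq i(Q)$ containing $i(b)$. Put $g=\{q\in Q:i(q)\in g^*\}$, so that $b\in g$. By Lemma 5.2, the sets $A=\tau^g$ and $A^*=i(\tau)^{g^*}$ satisfy $\Theta$ in $W$ with their respective parameters. Let $(z,M)$ and $(z^*,M^*)$ be the pairs they code.

For $u\in I(\gamma,\lambda)$ we have $u\in A\iff i(u)\in A^*$. Hence $z=z^*$, and $i\restriction\lambda$ embeds $M$ elementarily into $M^*$. But $\varphi(M,z)$ holds and $\lambda<i(\nu)$. This contradicts $\Theta$ for $A^*$ and proves the claim.

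In $W$, every parameter in $H(\nu)$ is coded by a bounded subset of $\nu$. Closing a $\Sigma_n$ class under isomorphism keeps it $\Sigma_n$. So the claim gives $R_n(\kappa)$ in $W$ for every $\kappa<\delta$ that is a limit of cardinals $T$-extendible below $\delta$ in $V$. These $\kappa$ form a club.

### The equiconsistency

Part (1), Theorem A and the compactness theorem show that the theory in Theorem C is consistent relative to a subtle cardinal.

Conversely, by Theorem A that theory gives a weakly shrewd $\kappa<2^{\aleph_0}$. The lower bound from this is due to Lücke [L2]. We include a short proof.

Take a $\kappa$-embedding $j:X\to V_\theta$ for $n=2$, with target $\kappa$ and critical point $\mu$. It fixes $2^{\aleph_0}$, which both models compute correctly. Let $\varepsilon$ be its least fixed ordinal above $\mu$. Then $\varepsilon>\kappa$, and $\varepsilon$ is a cardinal because $|\varepsilon|$ is also fixed.

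Suppose $\varepsilon$ is not subtle in $L$, and let $(C,\vec A)$ be the $<_L$-least counterexample. Then $j$ fixes $C$ and $\vec A$. For $\xi<\mu$, the ordinal $\min(C\setminus\xi)$ is fixed and below $\varepsilon$, hence below $\mu$. So $\mu\in C$, and therefore $\kappa\in C$. But $A_\kappa\cap\mu=j(A_\mu)\cap\mu=A_\mu$, a contradiction. ∎

## 6. A remaining question

Theorem A covers every cardinal, but the exact strengths in Theorem B concern strong limit cardinals. I do not know the exact strength of "$R_2(\kappa)$ holds for some singular $\kappa<2^{\aleph_0}$". Corollary 3.1 and Theorem C place it between a Woodin cardinal and a Vopěnka cardinal.
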